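\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{A short proof of Fujiwara's theorems \\ on second bounded cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\qed}{\hspace*{\fill} q.e.d.\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
We give one short argument for Fujiwara's theorems on the second bounded
cohomology of amalgamated free products, HNN extensions, and groups with
infinitely many ends. A geodesic in the Bass--Serre tree is read as a binary
word, and counting the subwords $110^n1$ embeds $\ell^\infty$ in
$H^2_b(G;\R)$.
\end{abstract}

\noindent{\bf Contents}

\noindent\S 1 Introduction

\noindent\S 2 Quasi homomorphisms from a coloured tree

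\noindent\S 3 Choice of words

\noindent\S 4 Proofs of Th 1 and Cor 1

\noindent\S 5 Proofs of Th 2 and Th 3

\section{Introduction}

For a group $G$ and a function $f:G\to\R$, put
$$\delta f(g,h)=f(g)+f(h)-f(gh).$$
The {\it second bounded cohomology} $H^2_b(G;\R)$ is the space of bounded
functions $z:G^2\to\R$ satisfying $z(g,h)+z(gh,k)=z(h,k)+z(g,hk)$, modulo the
functions $\delta\beta$ with $\beta$ bounded. If $\delta f$ is bounded, $f$ is
called a {\it quasi homomorphism}. It then has a class
$[\delta f]\in H^2_b(G;\R)$, which is zero exactly when $f$ is the sum of a
homomorphism and a bounded function.

R.~Brooks \cite{B} constructed quasi homomorphisms of free groups by counting
subwords. D.B.A.~Epstein and K.~Fujiwara \cite{EF} adapted the construction to
word-hyperbolic groups. Fujiwara \cite{F} then proved the three theorems
below, with $\ell^1$ in place of the space $\ell^\infty$ of bounded real
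sequences; see also R.I.~Grigorchuk \cite{Gr}. Our purpose is to give a
simpler proof. The groups are arbitrary unless stated otherwise, and
``embeds'' refers to an injective linear map.

\begin{Th}
If $G=A*_CB$ with $|C\backslash A/C|\ge3$ and $|B/C|\ge2$, then $\ell^\infty$
embeds in $H^2_b(G;\R)$.
\end{Th}

The next statement contains the three corollaries of \cite{F}. For instance,
$C=\{1\}$ gives all non-trivial free products other than $\Z_2*\Z_2$.

\begin{Cor}
Let $G=A*_CB$ with $|A/C|\ge3$ and $|B/C|\ge2$. If $A$ is abelian or $C$ is
finite, then $\ell^\infty$ embeds in $H^2_b(G;\R)$.
\end{Cor}

Given $C\le A$ and an injective homomorphism $\varphi:C\to A$, write
$A*_C\varphi=\langle A,t\mid tct^{-1}=\varphi(c),\ c\in C\rangle$.

\begin{Th}
If $G=A*_C\varphi$ with $C\ne A$ and $\varphi(C)\ne A$, then $\ell^\infty$
embeds in $H^2_b(G;\R)$.
\end{Th}

\begin{Th}
For every finitely generated group $G$ with infinitely many ends,
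$\ell^\infty$ embeds in $H^2_b(G;\R)$.
\end{Th}

\noindent{\it Remark}. The conclusion is phrased in \cite{F} as saying that
the dimension is the continuum. The sequences $(r^n)_n$, $0<r<1$, are linearly
independent, so each theorem gives at least this dimension. Equality holds for
countable $G$, since there are then only continuum many functions $G^2\to\R$.
For uncountable $G$ the statement has to be read as a lower bound, and that is
what \cite{F} proves. Indeed, a free product of infinitely many, say $\kappa$,
copies of $\Z*\Z$ satisfies the hypotheses of Th 1 and Th 2, and pulling back
a non-zero class by the retractions onto these copies gives $\kappa$
independent classes. See also \cite{FS}.

\medskip

The proof in \cite{F} defines its counting functions by minimizing over paths
in a Cayley graph, and carries out the construction separately for amalgams
and for HNN extensions. The closest earlier proof to ours is that of A.~Iozzi,
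C.~Pagliantini and A.~Sisto \cite{IPS}, who treat general actions on trees by
means of the median quasi homomorphisms of N.~Monod and Y.~Shalom \cite{MS}.
From \cite{IPS} we take the idea of labelling segments by their orbits, and
the way of prolonging a segment in Prop 3 (their Case (3a)). The tripod
argument in Prop 1 is standard, as in \cite{B}, \cite{MS}. Weighting the
lengths of runs by a bounded sequence, and ruling out homomorphisms by looking
at generators, are ideas of P.~Rolli \cite{R} for free groups and free
products. Runs of signs and gaps between letters of a given double coset were
counted modulo 2 by V.G.~Bardakov \cite{Ba} and I.V.~Dobrynina \cite{D} in
their work on verbal width; see the account in \cite{GK}.

The simplification lies in what is counted. Both \cite{F} and \cite{IPS} build
long words, control how translates of the corresponding geodesics can overlap,
and evaluate on powers of elements chosen to exclude homomorphisms. We count
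the patterns $110^n1$ in a word of colours. Two such patterns share at most
one letter, which bounds the coboundary for all $n$ at once (Lemma 2.1). They
are absent from our test words read backwards, whatever reversal does to the
colours (Lemma 3.1). These two observations replace the overlap estimates, and
no commutators or periodic geodesics are needed. The only outside results used
are the existence of the Bass--Serre trees \cite{Se} and, for Th 3, Stallings'
theorem. In particular, Th 3 no longer depends on \cite{EF}.

\section{Quasi homomorphisms from a coloured tree}

A {\it word} is a finite string of the letters $0$ and $1$. For $n\ge3$ let
$|u|_n$ be the number of occurrences in the word $u$ of the {\it pattern}
$$110^n1,$$
where $0^n$ stands for $n$ zeros. For $\sigma=(\sigma_n)_{n\ge3}\in\ell^\infty$,
with supremum norm $\|\sigma\|$, define the counting function
$$c_\sigma(u)=\sum_{n\ge3}\sigma_n|u|_n.$$
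The sum is finite. It is zero if $u$ is {\it constant}, that is, if $u$ does
not contain both letters.

\begin{Lemma}
For all words $u,v$ we have
$|c_\sigma(uv)-c_\sigma(u)-c_\sigma(v)|\le\|\sigma\|$.
\end{Lemma}

\noindent{\it Proof}. The difference comes from the occurrences of patterns
that contain both the last letter of $u$ and the first letter of $v$. An
occurrence is determined by its starting position. Since $11$ appears in a
pattern only at the start, a later occurrence cannot begin before the last
letter of an earlier one. So two occurrences share at most one letter, and at
most one contributes to the difference. \qed

Let $G$ act on a tree with a base vertex $o$. A {\it segment} $[x,y]$ is the
oriented geodesic from a vertex $x$ to a vertex $y$. A {\it colouring} consists
of a $G$-invariant set of segments of one fixed length $L\ge1$, together with a
$G$-invariant assignment of a colour, $0$ or $1$, to each of them. Let $w(x,y)$
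be the word that lists, in order, the colours of the coloured segments
traversed in going from $x$ to $y$ along $[x,y]$. Thus $w(gx,gy)=w(x,y)$. Put
$$F(x,y)=c_\sigma(w(x,y))-c_\sigma(w(y,x)),\qquad f_\sigma(g)=F(o,go).$$

\begin{Prop}
We have $|\delta f_\sigma|\le6L\|\sigma\|$.
\end{Prop}

\noindent{\it Proof}. If $m$ is a vertex of $[x,y]$, then
$w(x,y)=w(x,m)\,v\,w(m,y)$, where $v$ records the coloured segments having $m$
in their interior. The word $v$ has at most $L-1$ letters, and $c_\sigma$
vanishes on single letters. Applying Lemma 2.1 at most $L$ times to $w(x,y)$,
and likewise to $w(y,x)$, we get
$$|F(x,y)-F(x,m)-F(m,y)|\le2L\|\sigma\|.$$
Now
$$\delta f_\sigma(g,h)=F(o,go)+F(go,gho)+F(gho,o).$$
Apply the inequality to each term, with $m$ the centre of the tripod spanned
by $o,go,gho$. The six terms involving $m$ cancel in pairs, because $F$ is
antisymmetric. \qed

\section{Choice of words}

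For a map $\tau:\{0,1\}\to\{0,1\}$, let $u^\tau$ be the word obtained by
writing $u$ backwards and applying $\tau$ to each letter.

\begin{Lemma}
Let $u=(110^n10)^k$ with $n\ge3$ and $k\ge1$. Then $c_\sigma(u)=k\sigma_n$, and
$c_\sigma(u^\tau)=0$ for every $\tau$.
\end{Lemma}

\noindent{\it Proof}. The subword $11$ occurs $k$ times in $u$, each time
followed by $0^n1$. This gives the first equality. The word $u^\tau$ is
constant, or is $(010^n11)^k$, which does not contain $1100$, or is
$(101^n00)^k$, which does not contain $000$. But every pattern begins with
$11000$. \qed

\begin{Prop}
Suppose that a colouring satisfies the following conditions.

\noindent
(1) There is a map $\tau$ such that, for every word $u$, some $g\in G$ has
$w(o,go)=u$ and $w(go,o)=u^\tau$.

\noindent
(2) $G$ is generated by subgroups $H$ such that $w(o,ho)$ is constant for
every $h\in H$.

\noindent
Then $\sigma\mapsto[\delta f_\sigma]$ embeds $\ell^\infty$ in $H^2_b(G;\R)$.
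\end{Prop}

\noindent{\it Proof}. The map is linear, and is well defined by Prop 1. Suppose
that $f_\sigma$ is the sum of a homomorphism $\psi$ and a bounded function.
Since $w(ho,o)=w(o,h^{-1}o)$, the function $f_\sigma$ vanishes on each subgroup
$H$ in (2). So $\psi$ is bounded on $H$, and therefore zero on $H$. Hence
$\psi=0$, and $f_\sigma$ is bounded. By (1) and Lemma 3.1, $f_\sigma$ takes the
value $k\sigma_n$ for all $n\ge3$ and $k\ge1$. It follows that $\sigma=0$. \qed

\section{Proofs of Th 1 and Cor 1}

The Bass--Serre tree of $G=A*_CB$ has the cosets $gA$ and $gB$ as vertices,
and an edge $gC$ joining $gA$ to $gB$ \cite[I.4]{Se}. Let $o$ be the vertex
$B$. Call a segment an {\it $s$-path} if it has length $2s$ and its ends lie
in the orbit $Go$. The $0$-paths form a single $G$-orbit.

\begin{Prop}
Let $G=A*_CB$ with $|B/C|\ge2$. If, for some $s$, the $s$-paths form at least
two $G$-orbits, then $\ell^\infty$ embeds in $H^2_b(G;\R)$.
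\end{Prop}

\noindent{\it Proof}. Take the least such $s$, so that $G$ is transitive on
$(s-1)$-paths, and choose distinct orbits $O_0,O_1$ of $s$-paths. Give colour
$1$ to the members of $O_1$, and colour $0$ to all other $s$-paths. The
reverses of the members of $O_i$ form one orbit; let $\tau(i)$ be its colour.
We check the conditions of Prop 2.

(1) Let $i\in\{0,1\}$, and let $[o,y]$ be a segment of length at least $2s-2$
with $y\in Go$. By transitivity, its last $(s-1)$-path is the beginning of
some $P\in O_i$. We claim that $P$ can be chosen so that appending its last
two edges to $[o,y]$ causes no backtracking. If $s\ge2$ this is automatic, as
$P$ contains the last edge of $[o,y]$. If $s=1$, the stabilizer of $y$ permutes
the $|B/C|\ge2$ edges at $y$ transitively, so we can move $P$ to make it leave
$y$ by an edge not in $[o,y]$.

Given a word $u=u_1\dots u_r$, start with an $(s-1)$-path issuing from $o$ and
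prolong it in this way $r$ times. We obtain a segment $[o,go]$ whose
successive $s$-paths lie in $O_{u_1},\dots,O_{u_r}$. Then $w(o,go)=u$ and
$w(go,o)=u^\tau$.

(2) For $h$ in $A$ or $B$, the segment $[o,ho]$ has length at most $2$, so
$w(o,ho)$ has at most one letter. \qed

\noindent{\it Proof of Th 1}. Choose elements $a_0,a_1$ of $A$, not in $C$,
with $Ca_0C\ne Ca_1C$. Suppose $g$ carries the $1$-path $(B,A,a_0B)$ to the
$1$-path $(B,A,a_1B)$. Then $g\in A\cap B=C$ and $a_1^{-1}ga_0\in A\cap B=C$,
so $a_1\in Ca_0C$, which is false. Thus Prop 3 applies with $s=1$. \qed

\noindent{\it Remark}. With $O_i$ the orbit of $(B,A,a_iB)$, the word $w(o,go)$
simply records which of the $A$-syllables of a reduced form of $g$ lie in
$Ca_1C$. The element in condition (1) can be taken to be
$a_{u_1}b\,a_{u_2}b\cdots a_{u_r}b$, for any $b\in B$ not in $C$.

\medskip

\noindent{\it Proof of Cor 1}. For abelian $A$ the double cosets of $C$ are its
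cosets, so this case is in Th 1. Suppose $C$ is finite. The vertices $gA$ have
valence at least $3$ and the vertices $gB$ at least $2$, so at least $2^s$ of
the $s$-paths begin with the edge from $B$ to $A$. An element carrying one of
them to another fixes that edge, and so lies in $C$. Hence there are at least
two orbits of $s$-paths once $2^s>|C|$, and Prop 3 applies. \qed

\section{Proofs of Th 2 and Th 3}

\noindent{\it Proof of Th 2}. The Bass--Serre tree of $G=A*_C\varphi$ has the
cosets $gA$ as vertices, and an edge directed from $gA$ to $gtA$
\cite[I.5]{Se}. Every vertex has $|A/\varphi(C)|\ge2$ outgoing edges and
$|A/C|\ge2$ incoming edges. Let $o=A$. Colour a segment of length $1$ by $1$ if
it follows the direction of its edge, and by $0$ otherwise.

At least two segments of each colour leave each vertex, so any word $u$ can be
spelled out from $o$ without backtracking. The resulting segment ends at some
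vertex $go$, and $w(go,o)=u^\tau$, where $\tau$ exchanges $0$ and $1$. This is
condition (1) of Prop 2. Condition (2) holds for the subgroups $A$ and
$\langle t\rangle$, since $A$ fixes $o$, while $w(o,t^ko)=1^k$ and
$w(o,t^{-k}o)=0^k$ for $k\ge1$. \qed

\noindent{\it Proof of Th 3}. Stallings' theorem \cite{S} states that a finitely
generated group with more than one end is either $A*_CB$ with $C$ finite and
$A\ne C\ne B$, or $A*_C\varphi$ with $C$ finite.

In the first case the indices $|A/C|$ and $|B/C|$ are not both $2$. Otherwise
$C$ would be normal with $G/C=\Z_2*\Z_2$, and $G$ would have two ends. So Cor 1
applies, after exchanging $A$ and $B$ if necessary.

In the second case $C\ne A$. Otherwise $C$ would be normal with $G/C=\Z$, and
again $G$ would have two ends. As $C$ is finite and $|\varphi(C)|=|C|$, we also
have $\varphi(C)\ne A$. So Th 2 applies. \qed

\end{document}
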